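# Signs of the recoupling coefficients for symmetric representations of SO(*n*) and other class-one representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The integrals of products of Gegenbauer polynomials over a graph are, up to positive factors, the weights of the character expansion of the SO($n$)-symmetric lattice models. They include the 6$j$-symbols and the higher recoupling coefficients of the symmetric representations. They are shown to be non-negative on all graphs only for $n=2$ and $n=4$. One fixed finite piece of the square lattice carries a negative weight for every other $n\ge3$, and the first Griffiths inequality fails on it for positive definite Boltzmann weights. More generally, the class-one integrals of a symmetric space of compact type are all non-negative if and only if the space is a Lie group. This is the converse of the positivity theorem of Baez, Christensen and Pfeiffer.

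## 1. Introduction

The recoupling coefficients of the symmetric (class-one) representations of SO($n$) enter the high-temperature expansion of classical spin models [1–3], the duality transformation of lattice sigma models [4] and the spin foam models of gravity [5]. All these applications lead to the integrals

$$I_n(\Gamma,l)=\int\prod_{ab\in\Gamma}\varphi_{l_{ab}}(x_a\cdot x_b)\prod_a dx_a,\qquad \varphi_l(t)=\frac{C_l^{n/2-1}(t)}{C_l^{n/2-1}(1)}. \tag{1.1}$$

Here $\Gamma$ is a finite graph with edge labels $l_{ab}\ge0$, and each $x_a$ is uniformly distributed on $S^{n-1}$. For $n=2$ we put $\varphi_l(\cos\theta)=\cos l\theta$. A labelled graph is called a *network*. The partition function of the $n$-vector ferromagnet is a sum of the integrals (1.1) with strictly positive coefficients. The dual model is therefore a probability measure on the labels exactly when these integrals are non-negative.

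For the tetrahedron, (1.1) is a renormalized 6$j$-symbol. Hormeß and Junker [3] expressed it as a fourfold sum, and Ališauskas [6, 7] as triple and double sums. These sums alternate. In the table of [3] negative entries occur for $n=3$, but none occurs for $n\ge4$.

For $n=4$, Baez and Christensen [8] proved the positivity of the 10$j$-symbol, in a suitable phase convention. They noted that the argument depends on features peculiar to that dimension. Pfeiffer [9] extended the result to all graphs, with the sphere replaced by any compact Lie group. The positivity of the dual weights in the hyperspherical expansion of the O($n$) models is described as unproved in [10]. Sylvester's counterexample [11] concerns a different property, the Ginibre inequality [12], which fails for $n=4$ as well.

In this paper the positivity problem is solved for all spheres and all symmetric spaces of compact type.

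**Theorem 1.** *For $n=2,4$ all the integrals (1.1) are non-negative. There is an absolute constant $L$ such that the following hold for every $n\ge3$, $n\ne4$.*

1. *Some labelling of the $L\times L$ square grid has $I_n<0$.*
2. *On this grid there is a spin model with strictly positive bond weights $\sum_l c_{ab,l}\,\varphi_l(x_a\cdot x_b)$, all $c_{ab,l}\ge0$, in which $\langle x_a\cdot x_b\rangle<0$ for two neighbouring sites.*
3. *Some planar cubic network with labels $1,1,2$ at every vertex has $I_n<0$.*

On a compact symmetric space $X=U/K$, the integral (1.1) is defined for directed graphs by means of the zonal spherical functions.

**Theorem 2.** *For a symmetric space $X$ of compact type, the following are equivalent.*

1. *All networks on $X$ are non-negative.*
2. *All planar cubic networks on $X$ are non-negative.*
3. *$X$ is a compact Lie group, acted on by left and right translations.*

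The positive assertions are due to [8, 9] and are recalled in section 2. Sections 3 and 4 show that positivity of (1.1) would imply positivity of a larger family of integrals, which is invariant under the Lorentz group. In section 5 large boosts reduce these to Gaussian integrals, and a comparison of three $3\times3$ matrices produces a negative one. Section 6 reduces the other symmetric spaces to the same calculation. A planar rigidity lemma is proved in the appendix.

## 2. Preliminaries

Graphs may have multiple edges but no loops. Invariant measures have total mass one.

On a compact group $G$ the zonal functions are the normalized characters. The function $(x_a,x_b)\mapsto\chi(x_a^{-1}x_b)$ is a diagonal matrix element of a unitary representation of $G\times G$. The integrand of a network is thus positive definite on a power of $G$, and its integral is non-negative. This proves 3⇒1 in theorem 2. It also covers $S^3={\rm SU}(2)$ and $S^1$, where $\varphi_l$ is the mean of two characters.

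From now on $n\ge3$. Let $e_0,\dots,e_{n-1}$ be the standard basis, and extend the scalar product *bilinearly* to $\mathbb C^n$, with $x^2=x\cdot x$. For real unit vectors $p,q\perp e_0$ put

$$\xi(p)=e_0+ip,\qquad \xi_\pm=\xi(\pm e_1),\qquad\text{so that}\quad \xi(p)\cdot\xi(q)=1-p\cdot q. \tag{2.1}$$

The positive multiples of the $\xi(p)$ form the forward light cone $\mathcal N$ of the real space $\mathbb Re_0+i\mathbb R^{n-1}$. This cone is preserved by the connected Lorentz group $\mathcal L\subset{\rm SO}(n,\mathbb C)$. The stabilizer of the line $\mathbb C\xi_-$ in O($n$) is

$$H={\rm SO}(2)\times{\rm O}(n-2),$$

where SO(2) rotates the plane of $e_0,e_1$.

We repeatedly use the elementary form of Laplace's principle. Let $\mu$ be a probability measure on a compact metric space. Let $F_N\ge0$ be continuous, with $F_N^{1/N}\to F\not\equiv0$ uniformly on the support of $\mu$. Then the normalized measures $F_N\mu$ have weak limit points, and each is carried by the set where $F$ is maximal on that support. Each limit point inherits the common symmetries of $\mu$ and the $F_N$. We call the passage to such a limit *concentration*.

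## 3. Cycles with large labels

Call a network *special* if:

- it is connected, planar and cubic, and some label equals 1;
- at every vertex the three labels are positive and distinct, and one is the sum of the other two.

Let $(P_m)$ be the assertion that $I_n\ge0$ for all special networks with at most $m$ vertices. We shall refute $(P_m)$ for one absolute constant $m$.

Let $\mathcal C$ be the cone of polynomials with non-negative coefficients in the four functions

$$f_{\sigma\sigma'}(u)=\xi_\sigma\cdot u\xi_{\sigma'},\qquad \sigma,\sigma'=\pm,\quad u\in{\rm O}(n).$$

It is closed under products and complex conjugation, and it contains $e_0\cdot ue_0$.

**Lemma 1.** *Assume $(P_{8r+2})$. For every plane graph with at most $r$ edges and all $F_{ab}\in\mathcal C$,*

$$\int\prod_{ab}F_{ab}(u_a^{-1}u_b)\prod_a du_a\ \ge\ 0. \tag{3.1}$$

*Proof.* We first derive a trace formula of Szegő type (cf. [13]). Let $P_l$ be the projector onto the spherical harmonics of degree $l$. Its kernel is $d_l\varphi_l(x\cdot y)$, where $d_l$ is their dimension. Parametrize a great circle by

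$$x(s)=\tfrac12(s\xi_++s^{-1}\xi_-),\qquad |s|=1.$$

For a polynomial $f$, let $\hat f(u,\kappa)$ be the coefficient of $s^\kappa$ in $f(ux(s))$.

The harmonic $\psi_N(x)=(\xi_-\cdot x)^N$ equals $s^N$ on the circle and has modulus less than 1 elsewhere. Hence $|\psi_N|^2dx$ concentrates on the circle, and $\|\psi_{N+\kappa}\|/\|\psi_N\|\to1$ for fixed $\kappa$. The difference

$$f\psi_N-\sum_\kappa\hat f(1,\kappa)\psi_{N+\kappa}$$

is $\psi_{N-\deg f}$ times a fixed polynomial vanishing on the circle. Therefore

$$P_{N+\kappa}(f\psi_N)=\hat f(1,\kappa)\psi_{N+\kappa}+o(\|\psi_N\|)\quad\text{in }L^2. \tag{3.2}$$

Let $h_j=\kappa_1+\dots+\kappa_j$, with $h_q=0$, and put

$$A=P_Nf_qP_{N+h_{q-1}}\cdots P_{N+h_1}f_1P_N.$$

By Schur's lemma, $d_N^{-1}{\rm Tr}\,A$ is the average of $\langle Au\psi_N,u\psi_N\rangle/\|\psi_N\|^2$ over $u$. Iterating (3.2) and using bounded convergence gives

$$\lim_{N\to\infty}d_N^{-1}{\rm Tr}\,A=\int\prod_{j=1}^q\hat f_j(u,\kappa_j)\,du. \tag{3.3}$$

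Now expand (3.1) into monomials and factorize over connected components. It suffices to treat

$$J=\int\prod_{e=ab}(u_a\xi_{\sigma_{e,a}}\cdot u_b\xi_{\sigma_{e,b}})^{k_e}\prod_a du_a$$

on a connected plane graph with at most $4r$ edges and all $k_e\ge1$. After splitting one edge into two parallel edges if necessary, some $k_e$ equals 1. Right invariance under SO(2) gives $J=0$ unless $\sum_{e\ni a}\sigma_{e,a}k_e=0$ at every vertex. Suppose that these conditions hold.

Replace each vertex $a$ by a small cycle with one vertex for each incident edge. Give the old edges the labels $k_e$. Give the edges of the cycle the labels $N+h_j$, where the $\kappa_j$ are the numbers $\sigma_{e,a}k_e$ in cyclic order. For large $N$ this is a special network with at most $8r+2$ vertices.

The kernels on the old edges are finite sums of products of polynomials, so (3.3) applies to each cycle. The coefficient of $s^{\sigma k}s'^{\sigma'k}$ in $\varphi_k(ux(s)\cdot u'x(s'))$ is a positive multiple of $(u\xi_\sigma\cdot u'\xi_{\sigma'})^k$. Thus $J$ is a limit of positive multiples of special networks. ∎

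## 4. Integrals over rigid systems of null vectors

**Lemma 2.** *For every $r$ there is $m(r)$, independent of $n$, such that $(P_{m(r)})$ implies*

$$\int\prod_{e=ab}(g_a\eta_{e,a}\cdot g_b\eta_{e,b})^{k_e}\prod_a dg_a\ \ge\ 0,\qquad g_a\in{\rm O}(n), \tag{4.1}$$

*for every plane graph with at most $r$ edges, all $\eta_{e,a}\in\mathcal N$ and all integers $k_e\ge0$.*

*Proof.* Normalize the null vectors at a vertex of degree $k$ as $\xi(p_1),\dots,\xi(p_k)$, in cyclic order. Replace that vertex by the plane graph $\Delta_k$ of the appendix, and attach the old edges to its boundary vertices. The resulting graph has size bounded in terms of $r$, so lemma 1 applies. Put $f_{++}^{k_e}$ on the old edges. On each cluster $\Delta_k$ we concentrate twice, taking the first limit with the second weight fixed.

First put $(1+e_0\cdot ue_0)^N$ on every edge of the cluster. Let $K={\rm O}(n-1)$ be the stabilizer of $e_0$. The limit measure is carried by the set where all $u_ae_0$ coincide. It is invariant under common left translations and under separate right translations by $K$. Hence $u_a=gk_a$, with independent Haar elements $g\in{\rm O}(n)$ and $k_a\in K$. Writing $q_a=k_ae_1$, we have

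$$u_a\xi_+=g\xi(q_a),\qquad |f_{+\pm}(u_a^{-1}u_b)|^2=(1\mp q_a\cdot q_b)^2.$$

Next let $c_{ab}=p_a\cdot p_b$ be the scalar products prescribed in the appendix. Use on each cluster edge the weight

$$(1-q_a\cdot q_b)^{2\lfloor N(1-c_{ab})\rfloor}\,(1+q_a\cdot q_b)^{2\lfloor N(1+c_{ab})\rfloor}. \tag{4.2}$$

The limit of its $N$th root is maximal only at $q_a\cdot q_b=c_{ab}$, and all these maxima can be attained together. By the appendix, the boundary vectors in the limit are $q_j=\rho p_j$ for a common $\rho\in K$. The Haar integration over $g$ absorbs $\rho$, which gives (4.1). ∎

For an even $\ell>0$, let $B(n,\ell)$ be the assertion that

$$\int_{H^3}\prod_{j=1}^{18}(g_{a_j}\eta_j\cdot g_{b_j}\eta_j')^{\ell k_j}\,dh_1dh_2dh_3\ \ge\ 0,\qquad g_0=1,\quad g_a=\beta_ah_a\beta_a^{-1}, \tag{4.3}$$

for all $\beta_1,\beta_2,\beta_3\in\mathcal L$, all $\eta_j,\eta_j'\in\mathcal N$, all $a_j\ne b_j$ in $\{0,1,2,3\}$ and all integers $k_j\ge0$.

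**Lemma 3.** *$(P_{m(24)})$ implies $B(n,2)$.*

*Proof.* Every graph on four vertices is planar. Apply (4.1) to the 18 factors of (4.3) and the six further factors $(g_0\beta_a\xi_\pm\cdot g_a\beta_a\xi_\mp)^N$. By invariance we may set $g_0=1$.

For a polynomial $f$, the integral $\int_{{\rm O}(n)}f(\beta h\beta')\,dh$ is holomorphic in $\beta,\beta'\in{\rm SO}(n,\mathbb C)$. It is constant for real $\beta,\beta'$, and hence constant. We may therefore substitute $g_a=\beta_ah_a\beta_a^{-1}$ with $h_a\in{\rm O}(n)$. The further factors become $\prod_a|\xi_+\cdot h_a\xi_-|^{2N}$, and they concentrate to the Haar measure of $H^3$. ∎

## 5. Complex translations and negative integrals

**Proposition 4.** *$B(n,\ell)$ is false for every even $\ell>0$ and every $n\ge3$, $n\ne4$.*

*Proof.* Assume $B(n,\ell)$. Put $d=n-2$, $e_*=e_{n-1}$ and $\omega_\pm=\xi(\pm e_*)$. For $x$ in the complex span of $e_1,\dots,e_d$, introduce the usual conformal coordinates

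$$\zeta(x)=\omega_++2ix+x^2\omega_-.$$

For real $x$ we have $\zeta(x)\in\mathcal N$. With $(a\wedge b)v=a(b\cdot v)-b(a\cdot v)$, the translation $t_z=\exp(iz\wedge\omega_-)$ sends $\zeta(x)$ to $\zeta(x+z)$. Let $R_j$ reverse the sign of $e_j$, and let $\iota$ reverse the sign of $e_*$. Then

$$\zeta(x)\cdot\zeta(y)=2(x-y)^2,\qquad \zeta(x)\cdot\iota\zeta(y)=2(1-2x\cdot y+x^2y^2). \tag{5.1}$$

Let $D_r\in\mathcal L$ multiply $\omega_\pm$ by $r^{\mp1}$ and fix $e_1,\dots,e_d$.

*Step 1: Gaussian translations.* The integrand of (4.3) is even in each $h_a$. Modulo sign we may write

$$h=\exp(\tau\,e_0\wedge e_1+y\wedge e_*)\,R,\qquad |\tau|\le\pi,\quad |y|\le\pi/2.$$

Here $y$ lies in the real span of $e_2,\dots,e_d$, and $R\in{\rm O}(d-1)$ acts on this span. Haar measure is proportional to $(\sin|y|/|y|)^{d-2}\,d\tau\,dy\,dR$. For $d=1$, $y$ and $R$ are absent.

For each $a=1,2,3$ use one factor of (4.3) to insert the weight

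$$(\beta_a\omega_+\cdot g_a\beta_a\omega_-)^{2N}=(\cos\tau+\cos|y|)^{2N},$$

where $\ell$ divides $2N$. Divide by $4^N$ and replace $(\tau,y)$ by $(\tau,y)/\sqrt N$. The weight tends to $e^{-(\tau^2+y^2)/2}$ and is bounded by $e^{-c(\tau^2+y^2)}$ for some $c>0$.

Fix $\varepsilon>0$ and take $r=2\varepsilon\sqrt N$. Since $D_re_0/\sqrt N\to\varepsilon\omega_-$ and $D_re_*/\sqrt N\to i\varepsilon\omega_-$,

$$D_rhD_r^{-1}\to t_{\varepsilon z}R,\qquad z=i\tau e_1+y. \tag{5.2}$$

The matrices on the left are $O(1+\tau^2+y^2)$, uniformly in $N$. Indeed, the entry of $hR^{-1}$ carrying $\omega_+$ to $\omega_-$ is multiplied by $r^2$, but its first-order term vanishes by antisymmetry. All other entries of $hR^{-1}-1$ are multiplied by at most $r$. Dominated convergence therefore applies.

For $n\ge5$, include also the six factors $(\beta_a\xi(e_j)\cdot g_a\beta_a\xi(-e_j))^{2N'}$ with $j=2,3$. As $N\to\infty$ they become $(1+e_j\cdot Re_j)^{2N'}$. Letting $N'\to\infty$ afterwards forces $R$ to fix $e_2$ and $e_3$. Then $R$ acts trivially on all vectors used below.

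Take $\beta_1=\beta_2=D_r$ and $\beta_3=\iota R_1D_r$; note that $\iota R_1\in\mathcal L$. The law of $z$ is invariant under $R_1$. We conclude that the product of the remaining nine factors has non-negative expectation when

$$g_0=1,\qquad g_1=t_{\varepsilon z_1},\qquad g_2=t_{\varepsilon z_2},\qquad g_3=\iota\,t_{\varepsilon z_3}\,\iota. \tag{5.3}$$

Here $z_1,z_2,z_3$ are independent copies of $z=i\tau e_1+y$, with $\tau$ and the coordinates of $y$ standard normal. The null vectors may be any $\zeta(x)$ with $x$ in the real span of $e_1,e_2,e_3$ (of $e_1$ alone if $n=3$).

*Step 2: small translations.* For real $s$, formulas (5.1) give

$$\begin{aligned}
g_1\zeta(\varepsilon se_1)\cdot\zeta(0)&=2\varepsilon^2(z_1+se_1)^2,\\
g_1\zeta(\varepsilon se_1)\cdot g_2\zeta(0)&=2\varepsilon^2(z_1-z_2+se_1)^2,\\
g_a\zeta(e_j+\varepsilon se_1)\cdot g_3\zeta(e_j)&=2\varepsilon^2(z_a-R_jz_3+se_1)^2+O(\varepsilon^3),\quad a=1,2.
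\end{aligned} \tag{5.4}$$

The remainder is a polynomial in all the variables.

For $n=3$, the first line alone gives

$$\mathbb E\,(s+i\tau)^{2\ell}\ge0\quad\text{for all real }s. \tag{5.5}$$

The left side is the Hermite polynomial ${\rm He}_{2\ell}(s)$. It has simple real zeros, so (5.5) is false.

For $n\ge5$ put

$$w_1=z_1-R_2z_3,\quad w_2=z_1-R_3z_3,\quad w_3=z_2-R_1z_3,\quad w_4=z_1-z_2.$$

Dividing by a power of $\varepsilon$ and letting $\varepsilon\to0$ yields

$$\mathbb E\Big[\big((z_1+se_1)^2\big)^\ell\prod_{j=1}^4\big((w_j+be_1)^2(w_j-be_1)^2\big)^k\Big]\ge0 \tag{5.6}$$

for all real $s,b$ and all positive multiples $k$ of $\ell$. For $w=i\tau e_1+y$ write $|w|^2=\tau^2+y^2$. Then

$$b^{-4}(w+be_1)^2(w-be_1)^2=1+\frac{2|w|^2}{b^2}+\frac{(y^2-\tau^2)^2}{b^4}\le\Big(1+\frac{|w|^2}{b^2}\Big)^2.$$

Let $t>0$, put $b^2=4k/t$ and let $k\to\infty$. By dominated convergence,

$$\mathbb E\Big[\big((z_1+se_1)^2\big)^\ell\exp\Big(\frac t2\sum_{j=1}^4|w_j|^2\Big)\Big]\ge0 \tag{5.7}$$

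whenever the tilted Gaussian density is integrable.

*Step 3: the imaginary coordinate becomes unstable first.* The sum $\sum_j|w_j|^2$ splits over the $d$ coordinates into quadratic forms in three real variables. The matrices for coordinate 1, for coordinates 2 and 3, and for all further coordinates are respectively

$$\begin{pmatrix}3&-1&-2\\-1&2&1\\-2&1&3\end{pmatrix},\qquad
\begin{pmatrix}3&-1&0\\-1&2&-1\\0&-1&3\end{pmatrix},\qquad
\begin{pmatrix}3&-1&-2\\-1&2&-1\\-2&-1&3\end{pmatrix}. \tag{5.8}$$

Their spectra are $\{1,\tfrac12(7\pm\sqrt{17})\}$, $\{1,3,4\}$ and $\{0,3,5\}$. The largest eigenvalue, $\nu=\tfrac12(7+\sqrt{17})>5$, belongs only to the first matrix. Its eigenvector is $(1,5-\nu,-1)$.

For $t<1/\nu$, the normalized weight in (5.7) gives a coordinate with matrix $Q$ the covariance $(1-tQ)^{-1}$. As $t\uparrow1/\nu$, the variance $\sigma^2$ of the imaginary part of $z_1$ tends to infinity, while its real coordinates keep bounded variance. Replace $s$ by $\sigma s$ and divide by $\sigma^{2\ell}$. The limit is again the false inequality (5.5). ∎

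*Proof of theorem 1.* By lemma 3 and proposition 4, for every $n\ge3$, $n\ne4$, there is a negative special network with at most $m(24)$ vertices.

1. Every planar cubic graph has a subdivision contained in the square lattice. Only finitely many graphs are involved, so one value of $L$ serves for all of them. Subdividing an edge with label $l$ multiplies (1.1) by $1/d_l>0$. The unused bonds receive the label 0.

2. Let the subdivided network have $E$ bonds, and choose a bond $ab$ with label 1. Put the weight $1+\frac12\varphi_{l_e}$ on each of its other bonds $e$, and the weight 1 on all remaining bonds of the grid. Expand the product of the weights.

   By orthogonality, a set of bonds contributes only if at each vertex it contains none or all of the bonds of the network. This uses the fact that the three labels at a cubic vertex are positive and distinct. By connectedness, the partition function equals 1 and $\langle x_a\cdot x_b\rangle=2^{1-E}I_n<0$.

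3. Let $\Pi_l$ be the projector onto symmetric traceless tensors of rank $l$. Then $\varphi_l(x\cdot y)$ is a positive multiple of $\langle\Pi_lx^{\otimes l},y^{\otimes l}\rangle$. Integration over a vertex gives a positive multiple of the sum over all pairings of indices. At a vertex with labels $l,l',l+l'$, only the pairings joining the last edge to the first two survive, and they all agree.

   A special network is thus a positive multiple of a planar contraction of projectors $\Pi_l$. By the alternating projection theorem [14], $\Pi_l$ is the limit of the powers of the product of the $\Pi_2$ acting on neighbouring indices. Some planar contraction of projectors $\Pi_2$ is therefore negative. By the same vertex calculation, it is a positive multiple of a network with labels $1,1,2$. ∎

## 6. Other symmetric spaces of compact type

It remains to prove 2⇒3 in theorem 2. Let $U$ be compact, connected and semisimple, acting almost effectively on $X=U/K$, with involution $\theta$. Write $\mathfrak g=\mathfrak k+\mathfrak p$ for the non-compact dual algebra. Choose a maximal abelian subspace $\mathfrak a\subset\mathfrak p$, and put $T=\exp i\mathfrak a$ and $M=Z_K(\mathfrak a)$.

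A class-one representation with unit $K$-fixed vector $v$ has the kernel $\langle uv,u'v\rangle$. Applying $\theta$ conjugates every such kernel, so all networks are real.

We use the following standard facts.

**(a)** If all restricted roots have multiplicity 2, then $\mathfrak g$ is complex and $X$ is a group. A root that is twice another root has multiplicity 1, 3 or 7. Both statements follow from the classification [15, ch. X].

Hence, if $X$ is not a group, there is a root $\alpha$ of multiplicity $n-2\ne2$ such that $2\alpha$ is not a root. The spaces $\mathfrak g_{\pm\alpha}$ generate a subalgebra $\mathfrak g(\alpha)\cong\mathfrak{so}(1,n-1)$. We order the roots so that $\alpha$ or $\alpha/2$ is simple.

**(b)** By the Cartan–Helgason theorem [16, ch. V; 17], the class-one highest weights are the dominant characters of $T/(T\cap K)$. Write $v=\sum_\mu v^\mu$ for the decomposition into $\mathfrak a$-weights. The highest component $v^\lambda$ is non-zero and fixed by $M$. The stabilizer of its line is the centralizer of $\lambda$, which equals $TM$ for regular $\lambda$. The functions

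$$\psi_\lambda(uK)=\langle uv,v^\lambda\rangle/\langle v,v^\lambda\rangle$$

satisfy $\psi_\lambda\psi_{\lambda'}=\psi_{\lambda+\lambda'}$, and they restrict to the characters $t^\lambda$ on $TK/K$.

**(c)** One has $|\psi_\lambda|\le1$, with equality for regular $\lambda$ only on $TK/K$ (cf. [18]). Indeed, the Iwasawa decomposition and analytic continuation give

$$\left(\frac{\langle uv^\lambda,v\rangle}{\langle v^\lambda,v\rangle}\right)^2=\frac{\langle\theta(u)^{-1}uv^\lambda,v^\lambda\rangle}{\langle v^\lambda,v^\lambda\rangle}.$$

Equality of the modulus with 1 forces $\theta(u)^{-1}u$ to centralize $\mathfrak a$. Then ${\rm Ad}(u)\mathfrak a\subset\mathfrak p$, and so $u\in KT$ [15, ch. VII, §8].

Suppose that $X$ is not a group and that all its planar cubic networks are non-negative. We deduce $B(n,2l)$ for some $l$, contrary to proposition 4.

*Step 1: cycles.* Let $\mathcal C$ now be the cone of polynomials with non-negative coefficients in the functions $\langle uv^\mu,v^{\mu'}\rangle$ of all class-one representations. It is closed under conjugation and under $u\mapsto u^{-1}$, and it contains the zonal functions.

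Fix a regular class-one highest weight $\lambda$. In the proof of lemma 1, replace the great circle by $TK/K$, the harmonic $\psi_N$ by $\psi_{N\lambda}$, and the integers $\kappa_j$ by characters of $T/(T\cap K)$. Facts (b) and (c) give (3.2) and (3.3) by the same argument. The Fourier coefficients of an edge kernel $\langle utv,u't'v\rangle$ are exactly the functions $\langle uv^\mu,u'v^{\mu'}\rangle$. Hence (3.1) holds on all plane graphs.

*Step 2: null vectors.* Identify $\mathfrak g(\alpha)$ with the Lie algebra of $\mathcal L$, so that $\mathfrak a\cap\mathfrak g(\alpha)$ acts in the plane of $e_0,e_1$ and $\xi_+$ has weight $\alpha$. Let $K_\alpha$ be the connected group with algebra $\mathfrak k\cap\mathfrak g(\alpha)$, and put $K'=K_\alpha M$. Through its action on $\mathfrak p\cap\mathfrak g(\alpha)$, the group $K'$ acts orthogonally on $e_0^\perp$. Its image contains ${\rm SO}(n-1)$, and $M$ fixes $e_1$.

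The number $l=(\lambda,\alpha)/(\alpha,\alpha)$ is a positive integer. The vector $v^+=v^\lambda$ generates a $\mathfrak g(\alpha)$-module $W$ isomorphic to the traceless symmetric tensors of rank $l$. Identify $v^+$ with $\xi_+^{\otimes l}$. Then

$$k\,\xi(p)^{\otimes l}=\xi(kp)^{\otimes l}\qquad(k\in K').$$

In particular, $v^-=\xi_-^{\otimes l}$ is the component of $v$ of weight $s_\alpha\lambda$.

Let $\pi$ be the orthogonal projector onto $W$, and let $[\ ,\ ]$ be the bilinear contraction on $W$. Define

$$S(u;\eta,\eta')=[\eta^{\otimes l},\pi u\,\eta'^{\otimes l}]\;[\eta'^{\otimes l},\pi u^{-1}\eta^{\otimes l}]. \tag{6.1}$$

For $\gamma,\gamma'$ in $K'$ or in the connected group of $\mathfrak g(\alpha)$,

$$S(\gamma^{-1}u\gamma';\eta,\eta')=S(u;\gamma\eta,\gamma'\eta'). \tag{6.2}$$

Also $[v^\pm,\pi w]=c\langle w,v^\mp\rangle$ with $c>0$, so $S(\,\cdot\,;\xi_+,\xi_+)\in\mathcal C$.

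An element $h\in TM$ acts on $W$ as a scalar times $\bar h^{\otimes l}$, with $\bar h\in H$ defined up to sign. This holds because $\exp(i\ker\alpha)$ commutes with $\mathfrak g(\alpha)$, the remaining circle of $T$ acts as SO(2), and $M\subset K'$. The scalar cancels in (6.1). The image of $TM$ in $H/\{\pm1\}$ contains the identity component.

*Step 3: restriction to $K'$.* Call a probability measure on $U$ *admissible* if it is a weak limit of measures $F\,du$ with $0\le F\in\mathcal C$. This class is closed under weak limits, mixtures, inversion, and concentration by non-negative elements of $\mathcal C$. We construct an admissible measure on $K'$ for which $ke_1$ is uniform on $S^{n-2}$.

The Haar measure of $K$ is admissible: concentrate by a finite sum of functions $1+{\rm Re}\langle uv,v\rangle$ whose vectors $v$ have common stabilizer $K$. Next choose a class-one highest weight $\mu$ orthogonal to $\alpha$ and to no simple root non-proportional to $\alpha$. Concentration by $|\langle kv^\mu,v^\mu\rangle|^2$ gives the Haar measure of $K_1=Z_K(\mu)$. If $\alpha/2$ is not a root, then $K_1=K'$ and the construction is complete.

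Otherwise put

$$\delta_\pm(k)=\big(|\langle kv^+,v^\pm\rangle|/\|v^+\|^2\big)^{1/l}.$$

All but one point of $K_1/M$ are represented by the Iwasawa components $k$ of the elements $\exp(Y+Z)$, with $Y\in\mathfrak g_{-\alpha/2}$ and $Z\in\mathfrak g_{-\alpha}$. Helgason's rank-one formulas [15, ch. IX, theorem 3.8] state, with suitably scaled norms, that

$$\delta_+=\frac1{(1+|Y|^2)^2+|Z|^2},\qquad \delta_-=\frac{|Y|^4+|Z|^2}{(1+|Y|^2)^2+|Z|^2}.$$

Thus $\delta_++\delta_-\le1$ on $K_1$, with equality exactly on $K'$. On $K'$ one has $\delta_\pm=\frac12(1\pm e_1\cdot ke_1)$. For $-1<c<1$, the weights

$$\delta_+^{\,2l\lfloor N(1+c)\rfloor}\,\delta_-^{\,2l\lfloor N(1-c)\rfloor}\in\mathcal C$$

therefore concentrate to an $M$-bi-invariant measure on $\{k\in K':e_1\cdot ke_1=c\}$. Average this measure with its inverse. Then $ke_1$ is uniform on its latitude. For $n>3$ this follows from the action of $M$. For $n=3$, either $M$ contains the reflection fixing $e_1$, or $K'$ acts by rotations and inversion exchanges the two points of the latitude. A limit of mixtures over $c$ is the required measure.

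*Step 4: rigid systems.* Repeat the proof of lemma 2, with powers of $S(u;\xi_+,\xi_+)$ on the old edges. Choose a spanning tree in each cluster. The increments $u_a^{-1}u_b$ along it are independent integration variables, so each may be given the measure of step 3. Then $u_a=gk_a$ with $k_a\in K'$, and the $q_a=k_ae_1$ are independent and uniform.

The $l$th powers of the weights (4.2) are available, through $\delta_\pm^{2l}$. They are invariant under ${\rm O}(n-1)$, so in the limit $q_j=\rho p_j$ with $\rho$ Haar distributed in ${\rm O}(n-1)$. The integration over $g$ absorbs ${\rm SO}(n-1)$. Fix a reflection $\rho\in H$ that fixes $e_0$ and $e_1$. We obtain

$$\sum_{\rho_0,\dots,\rho_3\in\{1,\rho\}}\int_{U^3}\prod_{e=ab}S(g_a^{-1}g_b;\rho_a\eta_{e,a},\rho_b\eta_{e,b})^{k_e}\,dg_1dg_2dg_3\ \ge\ 0,\qquad g_0=1. \tag{6.3}$$

As in lemma 3, substitute

$$g_a=(\rho_0\beta_a\rho_0)\,h_a\,(\rho_a\beta_a\rho_a)^{-1},\qquad h_a\in U,$$

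with the Lorentz transformations lifted to the complexification of $U$. Add the edges $0a$ carrying the vectors $\beta_a\xi_\pm$ and $\beta_a\xi_\mp$. By (6.2) they contribute a positive multiple of

$$|\langle h_av^+,v^+\rangle\langle h_av^-,v^-\rangle|^{2N}.$$

This concentrates $h_a$ to the Haar measure of $TM$. The elements $h_a'=\rho_0\bar h_a\rho_a$ are then independent and Haar distributed in $H/\{\pm1\}$. Every remaining function $S$ in (6.3) becomes

$$(\beta_ah_a'\beta_a^{-1}\eta_{e,a}\cdot\beta_bh_b'\beta_b^{-1}\eta_{e,b})^{2l},$$

with the identity transformation at vertex 0. This is $B(n,2l)$ with $n\ge3$, $n\ne4$, which contradicts proposition 4. Theorem 2 is proved. ∎

## 7. Concluding remarks

The positivity found in [8, 9] characterizes the groups among the symmetric spaces of compact type. For $n\ne2,4$, the character expansion of the $n$-vector model on a large square lattice has negative weights at every finite positive temperature. No resolution of these weights by further summation variables, such as intertwiner or magnetic labels, can make all terms non-negative. Expansions that do not fix the representation labels, such as the Taylor expansion of the usual ferromagnetic weight, are not affected.

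The exceptional value $n=4$ is visible in (5.8). There is then only one real coordinate and $R_3$ is unavailable. If $R_2$ is used twice, the real and the imaginary coordinates have equivalent quadratic forms and become unstable together.

The proof bounds the size of the graph but gives no explicit bound on the labels. It does not identify the smallest graph with a negative coefficient for $n\ge5$. It also does not address the conjecture of [8] on the Lorentzian 10$j$-symbols, which concerns a non-compact space.

## Appendix. Planar rigid systems of unit vectors

**Lemma.** *For each $k$ there is a connected graph $\Delta_k$, embedded in a disc with vertices $1,\dots,k$ in this order on the boundary, with the following property. Any unit vectors $p_1,\dots,p_k$ extend to unit vectors $p_a$ at all vertices in such a way that every family of unit vectors with $q_a\cdot q_b=p_a\cdot p_b$ along the edges satisfies $q_i\cdot q_j=p_i\cdot p_j$ for all $i,j\le k$.*

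*Proof.* The construction imitates the planar crossover of Boolean circuits [19]. Join all pairs of boundary vertices by chords, no three of which meet at an interior point. Put a vertex at each crossing, and four further vertices close to it on the two chords. Join these four by a cycle, so that a wheel is formed.

Assign $p_i$ to all rim vertices on the chord $ij$, where $i<j$. If the two chords of a wheel carry $p$ and $p'$, assign to its centre $c$ a unit vector $p_c$ with $p+p'=|p+p'|\,p_c$.

On each triangle of a wheel, the vectors $q$ have the same Gram matrix as the vectors $p$, and hence satisfy the same linear relations. So $q_a+q_b=|p+p'|\,q_c$ for any two neighbouring rim vertices $a,b$. It follows that opposite rim vertices carry equal vectors. An edge with prescribed scalar product 1 also forces equality. Thus $q_i$ propagates along the chord $ij$, and the last edge of the chord gives $q_i\cdot q_j=p_i\cdot p_j$. ∎
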